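\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{proof}{\paragraph*{Proof}}{\hfill$\Box$\par\medskip}

\newcommand{\N}{\mathcal{N}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\HtyAlg}{\mathbf{HtyAlg}}
\newcommand{\WkAlg}{\mathbf{WkAlg}}
\newcommand{\ov}{\overline}
\newcommand{\To}{\Rightarrow}

\begin{document}

\title{From Homotopy Algebras to Weak Algebras:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, complete proof of Leinster's theorem that a homotopy algebra
for an operad in a monoidal 2-category gives rise, functorially, to a weak
algebra.

Each operation is made to carry a 2-cell witnessing its relation to the
homotopy algebra. Between two witnessed versions of the same operation there
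is exactly one compatible 2-cell, and this one fact supplies the coherence
isomorphisms, their axioms, the weak maps and functoriality. No
pseudo-inverses, adjoint equivalences or triangle identities are needed.

We also give a direct proof, in coordinates, that an $n$-fold loop space is an
$n$-fold homotopy monoid.
\end{abstract}

\section*{Introduction}

An algebraic structure can be weakened by replacing its equations with
coherent isomorphisms, as in the definition of monoidal category. It can also
be weakened, following Segal~\cite{Seg}, by keeping the equations and replacing
each power $A^{\otimes n}$ of the underlying object with an equivalent object
$X(n)$. In~\cite{HAO}, Leinster formulated both notions for an arbitrary
operad, calling the first a \emph{weak algebra} and the second a
\emph{homotopy algebra}.

The central comparison theorem of that paper, \cite[4.3.1]{HAO}, says that in
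any monoidal 2-category a homotopy algebra gives rise to a weak algebra. Its
special cases underlie the results there on monoidal categories, $A_4$-spaces
and $A_4$-algebras. The method is to choose adjoint inverses to all the
equivalences involved, and to build the coherence isomorphisms from units and
counits. Already for monoids, the associator has eight factors and the
pentagon forty. That calculation is not written out, and the general theorem
is given a sketch proof.

Here we prove the theorem in full. Once the definitions have been recalled,
the argument takes about two pages, and none of the coherence axioms needs a
calculation of its own.

\subsection*{The idea}

A homotopy algebra $X$ with base object $A=X(1)$ provides, for each $n$-ary
operation $\theta$, a diagram
\[
A^{\otimes n} \xleftarrow{\ e\ } X(n) \xrightarrow{\ X(\theta)\ } A
\]
in which $e$ is an equivalence. Call a 1-cell $f:A^{\otimes n}\to A$, together
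with a specified isomorphism $fe\cong X(\theta)$, a \emph{model} of $\theta$.
Any two models of $\theta$ are uniquely isomorphic. Moreover, models can be
composed and tensored, and these operations obey their laws \emph{strictly}.
So every coherence diagram is a diagram of models of a single operation, and
it has no choice but to commute.

The first half of this idea is not new. It is how Lack and
Paoli~\cite[\S7]{LP}, following Tamsamani~\cite{Tam}, define composition and
the associator in the bicategory of a Tamsamani 2-category. The contribution
here is the second half, which replaces the verification of the axioms and
works for all operads and all maps at once. Section~\ref{sec:final} says more
about earlier work.

\subsection*{Layout}

Section~\ref{sec:prelims} recalls the definitions. Section~\ref{sec:models}
proves three small lemmas on models, and Section~\ref{sec:theorem} deduces the
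theorem and its consequences for monoidal categories. Section~\ref{sec:loops},
which is independent of these two, treats the other principal result
of~\cite{HAO}, on loop spaces. Only definitions are taken from~\cite{HAO}; none
of its results is used.

\section{Preliminaries}
\label{sec:prelims}

Throughout, $P$ is a non-symmetric operad of sets and $\N$ is a monoidal
2-category, meaning a $\Cat$-enriched monoidal category. We suppress the
associativity and unit isomorphisms of $\N$, as Mac Lane's coherence theorem
allows~\cite[VII.2]{CWM}. An \emph{equivalence} in $\N$ is a 1-cell having an
inverse up to invertible 2-cells.

\paragraph*{Notation} Composition of 1-cells and whiskering are written by
juxtaposition, and vertical composition of 2-cells as $\beta\cdot\alpha$. We
write $A^n$ and $f^n$ for tensor powers. Subscripts are dropped when the
domain determines them.

\subsection*{Homotopy algebras}

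The strict monoidal category $\widehat P$ has objects $0,1,2,\ldots$ and tensor
product $+$. A morphism $\Theta:m\to n$ is a list
$(\theta_1,\ldots,\theta_n)$ of operations of $P$ whose arities sum to $m$.
Lists are tensored by concatenation and composed by substitution in $P$. Thus
$P(n)=\widehat P(n,1)$ and $\Theta=\theta_1+\cdots+\theta_n$.

\begin{defn}
A \emph{homotopy $P$-algebra} in $\N$ is a functor $X$ from $\widehat P$ to the
underlying category of $\N$, together with equivalences
\[
\xi_{m,n}:X(m+n)\to X(m)\otimes X(n),\qquad \xi_0:X(0)\to I,
\]
the former natural in $m$ and $n$, satisfying the coassociativity and counit
laws
\[
(\xi_{l,m}\otimes1)\xi_{l+m,n}=(1\otimes\xi_{m,n})\xi_{l,m+n},\qquad
(\xi_0\otimes1)\xi_{0,n}=1=(1\otimes\xi_0)\xi_{n,0}.
\]
A \emph{map} $\sigma:X\to Y$ is a natural transformation such that
$\xi\sigma_{m+n}=(\sigma_m\otimes\sigma_n)\xi$ and $\xi_0\sigma_0=\xi_0$. This
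defines a category $\HtyAlg(P,\N)$.
\end{defn}

Define $e_n:X(n)\to X(1)^n$ by $e_0=\xi_0$ and
$e_{n+1}=(e_n\otimes1)\xi_{n,1}$. Each $e_n$ is an equivalence, $e_1=1$, and
induction on $n$ gives
\begin{equation}\label{eq:e}
e_{m+n}=(e_m\otimes e_n)\xi_{m,n}.
\end{equation}

Given $\sigma:X\to Y$ and $\Theta:m\to n$, put
\[
[\sigma,\Theta]=Y(\Theta)\sigma_m=\sigma_nX(\Theta):X(m)\to Y(n).
\]
Directly from the definitions,
\begin{equation}\label{eq:bracket}
[\tau,\Psi][\sigma,\Theta]=[\tau\sigma,\Psi\Theta],\qquad
\xi[\sigma,\Theta_1+\Theta_2]
=([\sigma,\Theta_1]\otimes[\sigma,\Theta_2])\xi.
\end{equation}

\subsection*{Weak algebras}

The next two definitions are those of~\cite[\S4.3]{HAO}, with the diagrams
written as equations. Data given on operations is extended to lists by
tensoring. That is, for $\Theta=(\theta_1,\ldots,\theta_n)$ and a composite
$\Theta\Lambda$ in $\widehat P$, we put
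\[
\ov\Theta=\bigotimes_i\ov{\theta_i},\qquad
\gamma_{\Theta,\Lambda}=\bigotimes_i\gamma_{\theta_i,\Lambda_i},\qquad
\phi_\Theta=\bigotimes_i\phi_{\theta_i},
\]
where $\Lambda=\Lambda_1+\cdots+\Lambda_n$ and $\Lambda_i$ is the block
substituted into $\theta_i$.

\begin{defn}
A \emph{weak $P$-algebra} in $\N$ consists of an object $A$, a 1-cell
$\ov\theta:A^n\to A$ for each $\theta\in P(n)$, and invertible 2-cells
\[
\gamma_{\theta,\Lambda}:\ov\theta\,\ov\Lambda\To\ov{\theta\Lambda}
\quad(\Lambda:m\to n),\qquad
\iota:1_A\To\ov{1_P},
\]
such that for all $\theta\in P(n)$, $\Lambda:m\to n$ and $\Psi:l\to m$,
\begin{gather}
\gamma_{\theta\Lambda,\Psi}\cdot(\gamma_{\theta,\Lambda}\ov\Psi)
=\gamma_{\theta,\Lambda\Psi}\cdot(\ov\theta\gamma_{\Lambda,\Psi}),\tag{W1}\\
\gamma_{\theta,1_n}\cdot(\ov\theta\iota^n)=1_{\ov\theta}
=\gamma_{1_P,\theta}\cdot(\iota\ov\theta).\tag{W2}
\end{gather}
\end{defn}

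\begin{defn}
A \emph{weak map} $A\to B$ is a 1-cell $f:A\to B$ together with invertible
2-cells $\phi_\theta:\ov\theta f^n\To f\ov\theta$, for $\theta\in P(n)$, such
that
\begin{gather}
\phi_{\theta\Lambda}\cdot(\gamma_{\theta,\Lambda}f^m)
=(f\gamma_{\theta,\Lambda})\cdot(\phi_\theta\ov\Lambda)
\cdot(\ov\theta\phi_\Lambda),\tag{W3}\\
\phi_{1_P}\cdot(\iota f)=f\iota.\tag{W4}
\end{gather}
The composite of $(f,\phi)$ and $(g,\chi)$ is $gf$ with the 2-cells
$(g\phi_\theta)\cdot(\chi_\theta f^n)$. This defines a category
$\WkAlg(P,\N)$.
\end{defn}

\section{Models}
\label{sec:models}

\begin{defn}
Let $\sigma:X\to Y$ be a map of homotopy algebras and $\Theta:m\to n$ a
morphism in $\widehat P$. A \emph{model} of $(\sigma,\Theta)$ is a 1-cell
$f:X(1)^m\to Y(1)^n$ together with an invertible 2-cell
\[
c:fe_m\To e_n[\sigma,\Theta],
\]
its \emph{witness}. A \emph{comparison} $(f,c)\to(f',c')$ between models of the
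same pair is a 2-cell $\alpha:f\To f'$ such that $c'\cdot(\alpha e_m)=c$.
\end{defn}

\subsubsection*{Examples}

\begin{enumerate}
\item[(a)] With identity witnesses, $1_{X(1)^n}$ is a model of $(1_X,1_n)$,
the 1-cell $\sigma_1$ is a model of $(\sigma,1_1)$, and $1_I$ is a model of
$(\sigma,1_0)$. We always regard these 1-cells as models in this way.

\item[(b)] Let $(f,c)$ be a model of $(\sigma,\Theta)$ and $(g,d)$ a model of
$(\tau,\Psi)$, where $\tau\sigma$ and $\Psi\Theta$ are defined. Put
$u=[\sigma,\Theta]$ and $v=[\tau,\Psi]$. The \emph{composite} of the two models
is $gf$, with witness
\[
gfe\overset{gc}{\Longrightarrow}geu\overset{du}{\Longrightarrow}evu.
\]
By~\eqref{eq:bracket}, it is a model of $(\tau\sigma,\Psi\Theta)$.

\item[(c)] Let $(f_i,c_i)$ be a model of $(\sigma,\Theta_i)$ for $i=1,2$. Put
$u_i=[\sigma,\Theta_i]$ and $u=[\sigma,\Theta_1+\Theta_2]$. The \emph{tensor}
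of the two models is $f_1\otimes f_2$, with witness
\[
(f_1\otimes f_2)e=(f_1e\otimes f_2e)\xi
\overset{(c_1\otimes c_2)\xi}{\Longrightarrow}
(eu_1\otimes eu_2)\xi=eu.
\]
The equalities are from~\eqref{eq:e} and~\eqref{eq:bracket}. This is a model of
$(\sigma,\Theta_1+\Theta_2)$.
\end{enumerate}

Our first lemma is the only place where we use that $\xi$ consists of
equivalences.

\begin{lemma}\label{lem:unique}
Every pair $(\sigma,\Theta)$ has a model. Between any two models of it there is
exactly one comparison, and this is invertible.
\end{lemma}

\begin{proof}
Since $e_m$ is an equivalence in $\N$, composition with it is an equivalence of
categories
\[
\N(X(1)^m,Y(1)^n)\to\N(X(m),Y(1)^n).
\]
This functor is essentially surjective, so a model exists. It is full and
faithful, so there is exactly one $\alpha$ with $\alpha e_m=c'^{-1}\cdot c$,
and $\alpha$ is invertible.
\end{proof}

\begin{lemma}\label{lem:laws}
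Composition and tensor of models, where defined, obey the laws of a strict
monoidal category. That is, both are associative and unital, a tensor of
identities is an identity, and
$(g_1\otimes g_2)(f_1\otimes f_2)=g_1f_1\otimes g_2f_2$ as models.
\end{lemma}

\begin{proof}
The laws hold for the underlying 1-cells and pairs, so we need only compare
witnesses. Use the notation of (b) and (c).

Both bracketings of a composite of $(f,c)$, $(g,d)$ and $(h,b)$ have witness
$(bvu)\cdot(hdu)\cdot(hgc)$. Composing with an identity model leaves a witness
unchanged, and a tensor of identity models has identity witness.

The two bracketings of a triple tensor have witnesses
$(c_1\otimes c_2\otimes c_3)(\xi\otimes1)\xi$ and
$(c_1\otimes c_2\otimes c_3)(1\otimes\xi)\xi$, which agree by coassociativity.
Tensoring with $1_I$ replaces $c$ by $c(1\otimes\xi_0)\xi$ or
$c(\xi_0\otimes1)\xi$, and both equal $c$.

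Finally, $\xi u=(u_1\otimes u_2)\xi$, so the witness of
$(g_1\otimes g_2)(f_1\otimes f_2)$ is
\[
\bigl((d_1\otimes d_2)\xi u\bigr)\cdot\bigl((g_1c_1\otimes g_2c_2)\xi\bigr)
=\bigl((d_1u_1\cdot g_1c_1)\otimes(d_2u_2\cdot g_2c_2)\bigr)\xi.
\]
This is the witness of $g_1f_1\otimes g_2f_2$.
\end{proof}

\begin{lemma}\label{lem:closed}
Identity 2-cells are comparisons, and comparisons are closed under vertical
composition, whiskering by models, and tensor.
\end{lemma}

\begin{proof}
Identities and vertical composites are immediate. For comparisons
$\alpha:(f,c)\to(f',c')$ and $\beta:(g,d)\to(g',d')$, the equations required of
$g\alpha$, $\beta f$ and a tensor $\alpha_1\otimes\alpha_2$ are, in turn,
\begin{align*}
(du)\cdot(gc')\cdot(g\alpha e)&=(du)\cdot(gc),\\
(d'u)\cdot(g'c)\cdot(\beta fe)
 &=(d'u)\cdot(\beta eu)\cdot(gc)=(du)\cdot(gc),\\
\bigl((c_1'\otimes c_2')\xi\bigr)\cdot\bigl((\alpha_1\otimes\alpha_2)e\bigr)
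 &=\bigl((c_1'\cdot\alpha_1e)\otimes(c_2'\cdot\alpha_2e)\bigr)\xi
 =(c_1\otimes c_2)\xi.
\end{align*}
The second line uses the interchange law in $\N$, and the third
uses~\eqref{eq:e}.
\end{proof}

\section{The Theorem}
\label{sec:theorem}

\begin{thm}\label{thm:main}
For every non-symmetric operad $P$ and monoidal 2-category $\N$, there is a
functor
\[
\HtyAlg(P,\N)\to\WkAlg(P,\N)
\]
sending $X$ to a weak algebra with underlying object $X(1)$, and $\sigma$ to a
weak map with underlying 1-cell $\sigma_1$.
\end{thm}

\begin{proof}
For each $X$ and each $\theta\in P(n)$, choose a model $\ov\theta$ of
$(1_X,\theta)$. Then $\ov\Theta$ is a model of $(1_X,\Theta)$ for every list
$\Theta$. By Lemma~\ref{lem:unique}, we may define the rest of the data to be
the following comparisons:
\[
\begin{array}{ll}
\gamma_{\theta,\Lambda}:\ov\theta\,\ov\Lambda\To\ov{\theta\Lambda},
 &\text{between models of }(1_X,\theta\Lambda);\\[2pt]
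\iota:1_{X(1)}\To\ov{1_P},
 &\text{between models of }(1_X,1_P);\\[2pt]
\phi_\theta:\ov\theta\sigma_1^n\To\sigma_1\ov\theta,
 &\text{between models of }(\sigma,\theta).
\end{array}
\]
By Lemmas~\ref{lem:laws} and~\ref{lem:closed}, their tensors
\[
\gamma_{\Theta,\Lambda}:\ov\Theta\,\ov\Lambda\To\ov{\Theta\Lambda},\qquad
\iota^n:1\To\ov{1_n},\qquad
\phi_\Lambda:\ov\Lambda\sigma_1^m\To\sigma_1^n\ov\Lambda
\]
are also comparisons between the models shown. By the same two lemmas, in each
of (W1)--(W4) both sides are comparisons with the same domain and codomain,
namely
\[
\begin{array}{llll}
\text{(W1)}&\ov\theta\,\ov\Lambda\,\ov\Psi\To\ov{\theta\Lambda\Psi},\qquad
&\text{(W2)}&\ov\theta\To\ov\theta,\\[2pt]
\text{(W3)}&\ov\theta\,\ov\Lambda\sigma_1^m\To\sigma_1\ov{\theta\Lambda},\qquad
&\text{(W4)}&\sigma_1\To\sigma_1\ov{1_P}.
\end{array}
\]
By Lemma~\ref{lem:unique}, they are equal.

For functoriality, let $\sigma$ and $\tau$ give the weak maps $(\sigma_1,\phi)$
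and $(\tau_1,\chi)$. Then
$(\tau_1\phi_\theta)\cdot(\chi_\theta\sigma_1^n)$ is a comparison
$\ov\theta(\tau_1\sigma_1)^n\To\tau_1\sigma_1\ov\theta$, so it is the 2-cell
assigned to $\tau\sigma$. Likewise, the 2-cell assigned to $1_X$ is the
identity.
\end{proof}

\subsubsection*{Remarks}

\begin{enumerate}
\item[(a)] To see the proof at work, write $c_\Theta$ for the witness of
$\ov\Theta$. Each side of (W1) is the unique 2-cell $\alpha$ satisfying
\[
c_{\theta\Lambda\Psi}\cdot(\alpha e)
=\bigl(c_\theta X(\Lambda\Psi)\bigr)
\cdot\bigl(\ov\theta c_\Lambda X(\Psi)\bigr)
\cdot\bigl(\ov\theta\,\ov\Lambda c_\Psi\bigr).
\]
The right-hand side moves $e$ past three layers of operations, one at a time,
and makes no reference to a bracketing.

\item[(b)] The only choices were those of the models $\ov\theta$. So the proof
defines a canonical functor on the category of homotopy algebras equipped with
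such choices, whose morphisms are all maps of homotopy algebras. In that
category, $1_X$ is an isomorphism between any two choices on $X$. Hence the
functor of the theorem is independent of the choices up to a canonical natural
isomorphism.

\item[(c)] The operations used in~\cite{HAO} are among those allowed here.
Given a pseudo-inverse $\psi$ of $e_n$ and any isomorphism
$\varepsilon:\psi e_n\To1$, the 1-cell $X(\theta)\psi$ is a model with witness
$X(\theta)\varepsilon$.

\item[(d)] The proof does not need $e_n$ to have a pseudo-inverse at all. It is
enough that composition with $e_n$ be full and faithful, and that each
$X(\theta)$ factor through $e_n$ up to isomorphism. In $\Cat$, for example,
$e_n$ could be a localization at a class of maps inverted by every $X(\theta)$
with $\theta\in P(n)$.
\end{enumerate}

\subsection*{Monoidal categories}

A \emph{homotopy monoid} is a homotopy algebra for the operad with one
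operation of each arity $n\geq0$. For a \emph{homotopy semigroup}, take
$n\geq1$. A \emph{weak monoid} in $\N$ is an object $A$ with 1-cells
$t:A^2\to A$ and $i:I\to A$, and with associativity and unit isomorphisms
obeying the pentagon and triangle axioms. In $\Cat$, weak monoids and weak maps
are monoidal categories and strong monoidal functors. Omitting the unit gives
\emph{weak semigroups}. The results \cite[3.3.1--3.3.5, 3.3.7]{HAO} on these
traditional structures come straight from the lemmas.

\begin{cor}
A homotopy monoid $X$ in $\N$ gives a weak monoid structure on $X(1)$,
functorially in $X$ and uniquely up to isomorphism. The same is true of
semigroups.
\end{cor}

\begin{proof}
Choose models $t$ and $i$ of the binary and nullary operations. Take the
structure 2-cells of $X(1)$ to be the comparisons
\[
t(t\otimes1)\To t(1\otimes t),\qquad t(i\otimes1)\To1,\qquad
t(1\otimes i)\To1,
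\]
and those of a map $\sigma$ to be the comparisons $t\sigma_1^2\To\sigma_1t$ and
$i\To\sigma_1i$. The pentagon, the triangle, the axioms for a weak map and
functoriality all equate parallel comparisons, by Lemmas~\ref{lem:laws}
and~\ref{lem:closed}. So they hold by Lemma~\ref{lem:unique}. Uniqueness
follows as in Remark~(b). For semigroups, omit $i$.
\end{proof}

The commutative case, which is predicted in~\cite{HAO}, takes only a few more
lines. Let $\N$ be symmetric, and replace $\widehat P$ by the skeletal category
of finite sets under $+$. Section~\ref{sec:models} applies unchanged, since it
never uses the description of morphisms as lists. Write $s$ for the symmetry in
either category, and require that $s\xi=\xi X(s)$.

Then $se=eX(s)$ by~\eqref{eq:e}, so $s$ with the identity witness is a model of
$(1_X,s)$. The naturality equation $s(f_1\otimes f_2)=(f_2\otimes f_1)s$ holds
for models, because the two witnesses are
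\[
s(c_1\otimes c_2)\xi=(c_2\otimes c_1)\xi X(s).
\]
Equations involving only symmetries hold for models because their witnesses
are identities. Now take the braiding to be the comparison $t\To ts$. The
hexagon, the symmetry axiom and the axiom for a symmetric weak map again equate
parallel comparisons. So homotopy commutative monoids give symmetric weak
monoids, functorially.

\section{Loop Spaces}
\label{sec:loops}

For the operad of monoids, $\widehat P$ is the category $\Delta$ of finite
ordinals, including $0$. Homotopy monoids in $(\Top,\times)$ are defined as
above, with homotopy equivalences as the equivalences.

An \emph{$n$-fold homotopy monoid} in $\Top$ is a functor from
$\Delta\times\cdots\times\Delta$ ($n$ factors) to $\Top$, with a homotopy monoid
structure in each variable. These structures must be natural in the remaining
variables, and the two components of $\xi$ in one variable must commute with
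the two components in any other. This is the definition
of~\cite[\S4.2]{HAO}. The further axioms listed there equate maps into a point,
so they are automatic in $\Top$.

The following is \cite[3.2.1, 4.2.1]{HAO}. The spaces we use are the same as
there, and go back to Segal. Writing them in coordinates removes the need for
simplicial objects, homotopy comonoids and smash products.

\begin{thm}
Let $n\geq1$. For each based space $B$ there is an $n$-fold homotopy monoid
$X$, functorial in $B$, with $X(1,\ldots,1)$ homeomorphic to $\Top_*(S^n,B)$.
\end{thm}

\begin{proof}
Let $T(k)=\{0\leq t_1\leq\cdots\leq t_k\leq1\}$ be the space of
order-preserving maps $k\to[0,1]$. Call a point a \emph{vertex} if each of its
coordinates is $0$ or $1$; thus $T(0)$ is a single vertex. Let
$X(k_1,\ldots,k_n)$ be the space of maps
\[
x:T(k_1)\times\cdots\times T(k_n)\to B
\]
whose value is the basepoint whenever one of the $n$ arguments is a vertex.
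We use the compact-open topology. Since the domains are compact Hausdorff, the
restrictions, gluings and homotopies below are continuous.

Evidently $X(1,\ldots,1)\cong\Top_*(S^n,B)$. Vertex-preserving maps between the
$T(k)$ act on $X$ by precomposition in any one variable. Actions in different
variables commute with each other, and with postcomposition by based maps
$B\to B'$. All our structure maps will be of this form. So it suffices to treat
one variable, leaving the others out of the notation.

A map $f:j\to k$ in $\Delta$ gives $T(k)\to T(j)$, $t\mapsto t\circ f$, and this
makes $X$ a functor. The space $X(0)$ is a point. Define
\[
\xi_{l,m}(x)=\bigl(\,s\mapsto x(s,1,\ldots,1),\quad
t\mapsto x(0,\ldots,0,t)\,\bigr).
\]
This is natural, since reindexing a constant block leaves it constant. It is
coassociative, since both composites restrict $x$ along
$s\mapsto(s,\mathbf1,\mathbf1)$, $t\mapsto(\mathbf0,t,\mathbf1)$ and
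$u\mapsto(\mathbf0,\mathbf0,u)$. If $l$ or $m$ is $0$ then $\xi_{l,m}$ is the
canonical homeomorphism, which gives the counit laws.

Now let $l,m\geq1$. The faces $\{(s,\mathbf1)\}$ and $\{(\mathbf0,t)\}$ of
$T(l+m)$ meet in a single vertex, and their union $L$ contains every vertex.
By gluing, $\xi_{l,m}$ is therefore identified with restriction to $L$. Put
$\mu=\min(s_l,1-t_1)$, and for $0\leq r\leq1$ define
\[
h_r(s,t)=\bigl(\max(s-r\mu,0),\ \min(t+r\mu,1)\bigr)\in T(l+m),
\]
coordinate by coordinate. Then $h_0$ is the identity. Each $h_r$ fixes $L$
pointwise, since $\mu=0$ there. Also $h_1$ lands in $L$: its first block is
$\mathbf0$ if $\mu=s_l$, and its second block is $\mathbf1$ if $\mu=1-t_1$. So
precomposition with $h_1$ is a section of $\xi_{l,m}$, and $x\mapsto xh_r$ shows
that it is a homotopy inverse.
\end{proof}

\section{Final Thoughts}
\label{sec:final}

\subsection*{What has been proved}

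Theorem~\ref{thm:main} is \cite[4.3.1]{HAO} in its original generality,
including maps and functoriality. The passage from weak semigroups to
$A_4$-spaces and $A_4$-algebras in \cite[\S\S3.4--3.5]{HAO} can now start from a
fully proved statement. Nothing is claimed here about the extension from $A_4$
to $A_\infty$, or about passing from weak algebras back to homotopy algebras.
For loop spaces the gain is more modest: the construction is the known one, and
only its verification has been made direct.

\subsection*{Other proofs}

The closest earlier argument that I know is in~\cite[\S7]{LP}, which builds
on~\cite{Tam}. There one chooses a composition functor together with an
isomorphism comparing it with a face map, which in our language is a model of
the binary operation. The associator is then determined by restriction along a
Segal map, as in Lemma~\ref{lem:unique}. That argument concerns bicategories,
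so its overlap with ours is the case of monoids in $\Cat$, and it treats
associativity and identities by separate arguments.
Lemmas~\ref{lem:laws} and~\ref{lem:closed} replace all such verifications.
Porter~\cite[\S6]{Por} suggested that Tamsamani's proof should admit a
shortening.

One could also invert $\xi$ up to adjoint equivalence and appeal to doctrinal
adjunction and transport of structure~\cite{Kel,KL}. The calculations with
units and counits are then absorbed into the general theory. In the proof above
they do not arise.

The remaining ingredients are familiar. Composition of models is the usual
pasting of squares. The principle of keeping all the choices, together with
unique isomorphisms between them, is that of Joyal and Street's
cliques~\cite{JS} and Makkai's anafunctors~\cite{Mak}. Expressing coherence by
the uniqueness of 2-cells between versions of one operation is also the basis
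of Gould's treatment of categorified operadic theories~\cite{Gou}.

\end{document}
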